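\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\zk}{\mathcal Z_{\mathcal K}}
\newcommand{\cp}{\mathbb CP^\infty}
\newcommand{\cpk}{(\mathbb CP^\infty)^{\mathcal K}}
\newcommand{\pt}{\mathit{pt}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Realisation of higher Whitehead products]{Short proofs of the realisation theorems for higher Whitehead products in moment-angle complexes}
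\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abramyan and Panov attached a simplicial complex $\partial\Delta_w$ to every iterated higher Whitehead product~$w$. Their realisation theorem says that $w$ is nontrivial in the moment-angle complex of~$\partial\Delta_w$. For products of depth at most two they also determined the complexes in which $w$ is defined and those in which it is trivial. We give short proofs of both results. The first comes from the K\"unneth formula for a product of path spaces, and shows that $w$ has infinite order. The second comes from the fact that a product of spheres cannot be covered by certain open sets, and it allows for the indeterminacy of the outer bracket. Neither proof uses the homology of moment-angle complexes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A higher Whitehead product, in the sense of Hardie~\cite{hardie} and Porter~\cite{porter65}, is the obstruction to extending a map from a fat wedge of spheres over the product of these spheres. Polyhedral products provide many such obstructions. For a simplicial complex $\K$ on $m$ vertices there is a homotopy fibration
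\begin{equation}\label{fib}
  \zk\longrightarrow\cpk\longrightarrow(\cp)^m,
\end{equation}
whose fibre is the moment-angle complex. The vertices give classes $\mu_1,\dots,\mu_m\in\pi_2(\cpk)$, and all iterated higher products of these classes lift to~$\zk$. Such products were studied in~\cite{pa-ra,gr-th,ir-ki,abra}; for recent work on the ordinary iterated products see~\cite{p-t-v}.

Abramyan and Panov~\cite{ab-pa} asked which complexes \emph{realise} a given product~$w$, that is, make it a nonzero element of~$\pi_*(\zk)$. They built a complex $\partial\Delta_w$ by repeated substitution into boundaries of simplices, and obtained two theorems about it. The first~\cite[Theorem~5.1]{ab-pa} says that $\partial\Delta_w$ realises~$w$. The second~\cite[Theorem~5.2]{ab-pa} concerns products whose entries are classes $\mu_i$ or nontrivial single brackets. It says that $w$ is defined exactly when $\K$ contains~$\partial\Delta_w$, and is trivial exactly when $\K$ contains a certain join~$\Delta_w$. The proofs rest on a formula for the Hurewicz image of $w$ in the cellular chains of~$\zk$, on the description of the homology and the cohomology ring of $\zk$ by full subcomplexes, and on the homotopy type of~$\partial\Delta_w$. The second proof splits into three cases. Skopenkov~\cite{skop} pointed out that the definitions involved need to be made precise, and they are written out by Zhuravleva~\cite[\S2]{zhur}, whose conventions we adopt.

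Here we prove both theorems (Theorems~\ref{realisation} and~\ref{criterion}), each from one lemma. The description of Whitehead products by cycles in the Taylor complex, which is the other subject of~\cite{ab-pa}, is not discussed.

For the first theorem we take the Hurewicz image in the path fibration of $\cpk$ rather than in~$\zk$. If it is nonzero for all entries of a bracket, then it is nonzero for the bracket (Lemma~\ref{step}), and the theorem follows by induction. This covers brackets none of whose entries is a class~$\mu_i$, for which the Hurewicz image in $\zk$ can vanish (Example~\ref{four}). The closest earlier result is due to Grbi\'c, Simmons and Staniforth~\cite[Proposition~2.7]{g-s-s}. They use the identification of the homotopy fibre of a fat wedge inclusion with a join of loop spaces, which goes back to Porter~\cite{porter66}, to show that a bracket vanishes if and only if the join of the adjoints of its entries does. They also note that the K\"unneth formula can detect this join, and they go on to study nested brackets. Lemma~\ref{step} is a variant of that argument. Its conclusion has the same form as its hypothesis, so it can be iterated, and its proof needs neither an identification of the fibre nor a loop space decomposition.

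For the second theorem we show that a map from a product of spheres to $\cpk$ which extends the entries of $w$ must meet the stratum of every facet of~$\Delta_w$ (Lemma~\ref{extension}). The method is the classical cup-length argument of Lusternik--Schnirelmann theory. Cup products also appear in one of the three cases in~\cite{ab-pa}, where they are computed in~$H^*(\zk)$. We compute them in the product of spheres, and the cases disappear.

\section{Preliminaries}\label{prelim}

Simplicial complexes $\K$ on $[m]=\{1,\dots,m\}$ contain the empty set and all vertices. We write $\Delta(I)$ for the simplex on a set~$I$, $\partial\Delta(I)$ for its boundary, and $*$ for the join. The set $I$ is a \emph{missing face} of $\K$ if $\partial\Delta(I)\subset\K$ and $I\notin\K$.

Give $\cp$ homogeneous coordinates $[z_0:z_1:\cdots]$ and the basepoint $\pt=[1:0:\cdots]$. For $y\in(\cp)^m$ put $\supp y=\{a\in[m]: y_a\ne\pt\}$. Then
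\[
  \cpk=\{y\in(\cp)^m:\ \supp y\in\K\}.
\]
The moment-angle complex $\zk=(D^2,S^1)^\K$ is the homotopy fibre of the inclusion of $\cpk$ in $(\cp)^m$, see~\cite[Theorem~4.3.2]{bu-pa}. Hence~\eqref{fib} identifies $\pi_n(\zk)$ with $\pi_n(\cpk)$ for $n\ge3$, and we work in $\cpk$ from now on.

We identify based maps $S^n\to X$ with maps of pairs $(D^n,\partial D^n)\to(X,\pt)$. The standard generator of $\pi_2(\cp)$ is, up to sign,
\begin{equation}\label{mu}
  \mu(t)=\bigl[\,t:\sqrt{1-|t|^2}:0:\cdots\bigr],\qquad t\in D^2\subset\C.
\end{equation}
The map $\mu_a\colon S^2\to\cpk$ has $a$th coordinate $\mu$ and all other coordinates equal to~$\pt$.

The \emph{fat wedge} $T(X_1,\dots,X_r)$ consists of the points of $X_1\times\dots\times X_r$ with at least one coordinate at the basepoint. Let $f_j\colon(D^{d_j},\partial D^{d_j})\to(X_j,\pt)$ be given for $j=1,\dots,r$, where $r\ge2$ and $d_j\ge2$. Put $d=d_1+\dots+d_r-1$. The restriction of $f_1\times\dots\times f_r$ to the boundary is a map
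\[
  \{f_1,\dots,f_r\}\colon S^d=\partial(D^{d_1}\times\dots\times D^{d_r})\longrightarrow T(X_1,\dots,X_r).
\]
For the identity maps of spheres this is the attaching map $\omega$ of the top cell of $S^{d_1}\times\dots\times S^{d_r}$.

\begin{definition}[\cite{porter65}]\label{product}
The \emph{higher Whitehead product} of maps $f_j\colon S^{d_j}\to X$ is \emph{defined} if $f_1\vee\dots\vee f_r$ extends to a map $g\colon T(S^{d_1},\dots,S^{d_r})\to X$. Each such $g$ gives a \emph{value} $g\circ\omega\in\pi_d(X)$. The product is \emph{trivial} if one of its values is zero, that is, if $f_1\vee\dots\vee f_r$ extends over $S^{d_1}\times\dots\times S^{d_r}$.
\end{definition}

An \emph{iterated product} is an expression $w=[w_1,\dots,w_r]$, $r\ge2$, in which each entry $w_j$ is either a \emph{letter} $\mu_a$ or a shorter iterated product, and no index occurs twice. It is a \emph{single product} if all its entries are letters.

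\begin{construction}[\cite{ab-pa}, \cite{zhur}]\label{canonical}
We define by recursion a complex $\partial\Delta_w$ on the set of indices of~$w$, and a map from a sphere to the space $X_w=(\cp)^{\partial\Delta_w}$. This map is called the \emph{canonical representative} and is again denoted by~$w$.

For a letter $\mu_a$, the complex is the vertex $a$ and the map is~\eqref{mu}. For $w=[w_1,\dots,w_r]$ put
\[
  \Delta_w=\partial\Delta_{w_1}*\dots*\partial\Delta_{w_r},\qquad
  \partial\Delta_w=\bigcup_{j=1}^r\partial\Delta_{w_1}*\dots*\widehat{\partial\Delta_{w_j}}*\dots*\partial\Delta_{w_r},
\]
where the hat marks an omitted factor. These are the \emph{substitutions} of the complexes $\partial\Delta_{w_j}$ into a simplex and into its boundary. Comparing supports, we get
\begin{equation}\label{fat}
  (\cp)^{\Delta_w}=X_{w_1}\times\dots\times X_{w_r},\qquad X_w=T(X_{w_1},\dots,X_{w_r}).
\end{equation}
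The canonical representative of $w$ is $\{w_1,\dots,w_r\}\colon S^d\to X_w$.
\end{construction}

Entries of a bracket are always taken to be their canonical representatives. If $\partial\Delta_w\subset\K$, then $w$ is defined in $\cpk$, because $w_1\times\dots\times w_r$ maps the fat wedge of spheres to $X_w\subset\cpk$. The corresponding value is the canonical representative. If $\Delta_w\subset\K$, then the whole product of spheres maps to $\cpk$, so this value is zero. As in~\cite[Remark~5.3]{ab-pa}, the statement that $\K$ realises $w$ refers to the canonical representative.

\section{The Hurewicz image in the path fibration}

In this section homology has rational coefficients. Let $PX$ be the contractible space of paths in $X$ which start at the basepoint. The endpoint map $PX\to X$ is a fibration with fibre~$\Omega X$, so for $n\ge2$ we have a homomorphism
\[
  h\colon\pi_n(X)\cong\pi_n(PX,\Omega X)\longrightarrow H_n(PX,\Omega X).
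\]
The endpoint map sends $h(f)$ to the usual Hurewicz image of $f$. In particular, $h(\mu)\ne0$.

\begin{lemma}\label{step}
Let $X_1,\dots,X_r$ be based CW complexes, $r\ge2$, and let $f_j\in\pi_{d_j}(X_j)$, $d_j\ge2$. If $h(f_j)\ne0$ for all~$j$, then $f=\{f_1,\dots,f_r\}\in\pi_d(T(X_1,\dots,X_r))$ satisfies $h(f)\ne0$.
\end{lemma}

\begin{proof}
Write $T$ for the fat wedge, and put
\[
  P=\prod_j PX_j,\qquad
  E=\{(\gamma_1,\dots,\gamma_r)\in P:\ \text{some $\gamma_j$ is a loop}\},\qquad
  L=\prod_j\Omega X_j.
\]
Thus $(P,E)$ is the product of the pairs $(PX_j,\Omega X_j)$, and the endpoint map $E\to T$ is a fibration with fibre~$L$.

Lift $f_j$ to a based map $g_j\colon(D^{d_j},\partial D^{d_j})\to(PX_j,\Omega X_j)$. The map $g_1\times\dots\times g_r$ represents the class $h(f_1)\times\dots\times h(f_r)\in H_{d+1}(P,E)$, which is nonzero by the K\"unneth formula.\footnote{The relative K\"unneth formula applies because $\Omega X_j\subset PX_j$ is a closed cofibration. Indeed, the preimage of a closed cofibration under a Hurewicz fibration is a closed cofibration~\cite[Theorem~12]{strom}.} Its restriction to the boundary is a lift $g\colon S^d\to E$ of~$f$. Since $P$ is contractible, $g$ is nonzero in~$H_d(E)$. The inclusion $L\subset E$ is null-homotopic: first shrink $\gamma_1$ to the constant path, keeping the loop $\gamma_2$ fixed, and then shrink the other paths. Hence $g$ is also nonzero in $H_d(E,L)$.

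A path in $T$ is an $r$-tuple of paths, so $(PT,\Omega T)\subset(E,L)$. This inclusion commutes with the endpoint maps and gives a commutative diagram
\[
\begin{tikzcd}
  \pi_d(T)\arrow[d,equal] & \pi_d(PT,\Omega T)\arrow[l,"\cong"']\arrow[r]\arrow[d] & H_d(PT,\Omega T)\arrow[d]\\
  \pi_d(T) & \pi_d(E,L)\arrow[l,"\cong"']\arrow[r] & H_d(E,L).
\end{tikzcd}
\]
The bottom row sends $f$ to the class of~$g$, which is nonzero. The top row sends $f$ to $h(f)$, so $h(f)\ne0$.
\end{proof}

\section{Maps from a product of spheres}

In this section cohomology has integer coefficients, and $v$ is a generator of $H^2(\cp)$. A map $\varphi$ from a finite complex to $\cp$ lifts through the Hopf bundle $S^\infty\to\cp$ if and only if $\varphi^*v=0$.

\begin{lemma}\label{extension}
Let $w_1,\dots,w_r$, $r\ge1$, have disjoint index sets $I_1,\dots,I_r\subset[m]$. Suppose that each $w_j\colon S^{d_j}\to\cpk$ is either a letter or the single product on a missing face of~$\K$. If $w_1\vee\dots\vee w_r$ extends to a map
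\[
  F\colon M=S^{d_1}\times\dots\times S^{d_r}\longrightarrow\cpk,
\]
then $\K$ contains $\partial\Delta_{w_1}*\dots*\partial\Delta_{w_r}$.
\end{lemma}

\begin{proof}
Let $\sigma=\sigma_1\sqcup\dots\sqcup\sigma_r$ be a facet of the join. Here $\sigma_j=I_j$ if $w_j$ is a letter, and otherwise $\sigma_j$ is $I_j$ with one vertex removed. Let $F_a\colon M\to\cp$ be the coordinates of~$F$. The set $W=\{z_0\ne0\}$ is a contractible open neighbourhood of the basepoint of~$\cp$. Consider the open sets
\[
  U_j=\{x\in M:\ F_a(x)\in W\text{ for some }a\in\sigma_j\}.
\]
It suffices to show that they do not cover~$M$. Indeed, a point $x$ outside all of them has $\sigma\subset\supp F(x)\in\K$.

We claim that for each $j$ there is a class $\xi_j\in H^{d_j}(M)$ which vanishes on $U_j$ and restricts to a generator on the sphere $S^{d_j}$ of the wedge. If $w_j=\mu_a$, take $\xi_j=F_a^*v$.

Let $w_j$ be a single product, so that $d_j=2|I_j|-1\ge3$. For $a\in I_j$ the class $F_a^*v$ vanishes on $S^{d_j}$ for dimensional reasons, and on the other spheres of the wedge because $F_a$ is constant there. So $F_a^*v=0$, and $F_a$ lifts to~$S^\infty$. Let $s_a\colon M\to\C$ be the coordinate $z_0$ of a lift. Then $s_a(x)\ne0$ exactly when $F_a(x)\in W$. Since $I_j\notin\K$, these functions have no common zero, and they form a map
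\[
  s=(s_a)_{a\in I_j}\colon M\longrightarrow\C^{I_j}\setminus0\simeq S^{d_j}.
\]
Let $\xi_j$ be the pullback of a generator under~$s$. It vanishes on~$U_j$, because $s$ maps $U_j$ into $(\C^{\sigma_j}\setminus0)\times\C\simeq S^{d_j-2}$. On the sphere $S^{d_j}=\partial\bigl((D^2)^{I_j}\bigr)$, formula~\eqref{mu} gives $s_a(t)=\lambda_a(t)\,t_a$ for some maps $\lambda_a\colon S^{d_j}\to S^1$. These are null-homotopic, so $s|_{S^{d_j}}$ is homotopic to the inclusion of $\partial\bigl((D^2)^{I_j}\bigr)$ in $\C^{I_j}\setminus0$, which is a homotopy equivalence. This proves the claim.

Let $e_1,\dots,e_r$ be the standard generators of the ring $H^*(M)$. For $k\ne j$ the sphere $S^{d_k}$ lies in~$U_j$, so $\xi_j$ equals $\pm e_j$ plus decomposable terms. Any product of more than $r$ generators is zero, and therefore
\[
  \xi_1\cdots\xi_r=\pm e_1\cdots e_r\ne0.
\]
On the other hand, $\xi_j$ comes from $H^*(M,U_j)$, so this product comes from $H^*(M,U_1\cup\dots\cup U_r)$. Hence $U_1\cup\dots\cup U_r\ne M$.
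\end{proof}

\section{Realisation of higher Whitehead products}

We can now deduce the two theorems of Abramyan and Panov.

\begin{theorem}\label{realisation}
For every iterated product $w$, the complex $\partial\Delta_w$ realises~$w$. Moreover, $w$ has infinite order in $\pi_*(\mathcal Z_{\partial\Delta_w})$.
\end{theorem}

\begin{proof}
We have $h(\mu)\ne0$. By~\eqref{fat}, Lemma~\ref{step} and induction on the number of brackets, $h(w)\ne0$ for the canonical representative $w\in\pi_d(X_w)\cong\pi_d(\mathcal Z_{\partial\Delta_w})$. As $h$ takes values in a rational vector space, $w$ has infinite order.
\end{proof}

\begin{theorem}\label{criterion}
Let $w=[w_1,\dots,w_q,\mu_{i_1},\dots,\mu_{i_p}]$, where $p,q\ge0$ and $w_1,\dots,w_q$ are single products which are defined and nontrivial in $\pi_*(\zk)$. Then
\begin{itemize}
\item[(a)] $w$ is defined if and only if $\K$ contains $\partial\Delta_w$;
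\item[(b)] $w$ is trivial if and only if $\K$ contains $\Delta_w=\partial\Delta_{w_1}*\dots*\partial\Delta_{w_q}*\Delta(i_1,\dots,i_p)$.
\end{itemize}
Statement \textup{(b)} holds both for triviality in the sense of Definition~\textup{\ref{product}} and for the vanishing of the canonical representative.
\end{theorem}

\begin{proof}
The `if' parts were observed after Construction~\ref{canonical}. For the converses, assume first that the index sets of $w_1,\dots,w_q$ are missing faces of~$\K$.

If some value of $w$ is zero, for instance the canonical one, then the wedge of the entries extends over the product of spheres. Lemma~\ref{extension} gives $\Delta_w\subset\K$.

If $w$ is defined, then the wedge of the entries extends over the fat wedge, which contains the product of all spheres but any given one. By Lemma~\ref{extension}, $\K$ contains each of the joins whose union is~$\partial\Delta_w$.

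Our assumption is vacuous for $q=0$, so the theorem is proved for single products. Applied to $w_1,\dots,w_q$, it shows that their index sets are missing faces. Thus the assumption always holds.
\end{proof}

Together, the two theorems show that for $w$ as in Theorem~\ref{criterion} the complex $\partial\Delta_w$ is the smallest one that realises~$w$, among the complexes in which $w_1,\dots,w_q$ are nontrivial.

\begin{remark}
In~\cite{ab-pa} a bracket is formed when all the brackets obtained by deleting one entry are trivial. Statement~(a) holds with this meaning of `defined' as well, since it is statement~(b) applied to these shorter brackets.
\end{remark}

\begin{example}\label{four}
For $w=[[\mu_1,\mu_2],[\mu_3,\mu_4]]$ the complex $\K=\partial\Delta_w$ consists of four points. The class $w\in\pi_5(\zk)$ is an ordinary Whitehead product of two elements of $\pi_3(\zk)$, so its Hurewicz image in $H_5(\zk)$ is zero. It therefore cannot be detected by a cellular chain of~$\zk$, which is the method of the proof of~\cite[Theorem~5.1]{ab-pa}. By Theorem~\ref{realisation}, it has infinite order.
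\end{example}

\end{document}
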